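# A short proof of the Alpert–Funano area theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a closed hyperbolic manifold, and give $\Sigma\times S^1$ a metric for which unit balls in the universal cover have volume at most $V_0$. Alpert and Funano showed that every hypersurface homologous mod 2 to $\Sigma\times *$ has area at least $c(n,V_0)\operatorname{Vol}\Sigma$. We give a short, self-contained proof. It does not use Guth's volume theorem, simplicial volume, transversality, triangulations or orientations. It applies to every compact set that meets all loops going an odd number of times around the circle.

## 1. Introduction

Throughout, $\Sigma=\mathbb H^n/\Gamma$ is a closed connected hyperbolic manifold of dimension $n\ge2$, and $M=\Sigma\times S^1$ carries an arbitrary Riemannian metric. Call a loop in $M$ *odd* if its projection to $S^1$ has odd degree. Call a compact subset of $M$ a *wall* if it meets every odd loop. Area means $n$-dimensional Hausdorff measure.

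**Theorem.** *Suppose that every unit ball in the universal cover $\widetilde M$ has volume at most $V_0$. Then every wall $Z\subset M$ satisfies*
$$\operatorname{Vol}(\Sigma,\mathrm{hyp})\le C_n\,V_0^{\,n+1}\operatorname{Area}Z,$$
*where $C_n$ depends only on $n$.*

A closed hypersurface homologous to $\Sigma\times *$ with $\mathbb Z_2$ coefficients has intersection number $1$ mod $2$ with every odd loop, so it is a wall. The Theorem therefore contains the area theorem of Alpert and Funano [AF, Theorem 1.2] in full.

### Previous proofs

The proof in [AF] has two parts.

The first part bounds the area of an almost minimizing hypersurface inside each ball, extending Guth's stability lemma [G1]. Competitors must be smooth hypersurfaces in the right homology class. This requires multijet transversality, a parity argument in the cyclic cover, and smoothing. Alpert [A1] later gave a version for two-sided hypersurfaces.

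The second part applies Guth's volume theorem [G2] to that hypersurface. The main estimate of [G2], proved there using good covers and rectangular nerves, is quoted without proof.

The simplest proof of Guth's theorem known to us is Alpert's [A2]. It uses Papasoglu's separating sets [P] to build a filtration $Z_n\supset\dots\supset Z_0$, and bounds the simplicial volume by $2^n\#Z_0$. That count needs the filtration to look like $\mathbb R^n\supset\dots\supset\mathbb R^0$ near $Z_0$. The proof therefore uses smoothly nested polyhedra, smoothed distance functions and triangulations of Whitney stratified sets, followed by a case of Gromov's amenable reduction lemma. Zhang [Z] has recently built on this method to obtain logarithmic dependence on $V_0$.

So the simplest existing route to the area theorem that we know is the first part of [AF] followed by the argument of [A2].

### What is new

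The new proof rests on two observations.

1. **Minimize among walls.** Delete a ball from a wall and add the projection of the whole corresponding sphere in $\widetilde M$. The result is again a wall, because an odd loop traversed repeatedly lifts to an unbounded path. This replaces the first part of [AF].

2. **Count positions of vertices instead of simplices.** Cover the thick part of the wall by balls centred on a net. Cover the thin part by small sets, at most $n$ of which meet at any point. We have no control over how many sets meet where the two parts join, and we need none. When mapping to $\Sigma$, we give each set that touches a ball the same vertex as the centre of that ball. Up to a null set, $\Sigma$ is then covered by one polytope of bounded volume per net point. Thus the separating sets need no local structure and can be arbitrary compact sets.

There is a further benefit. The arguments of [AF] and [A2] use a real fundamental class. But a hypersurface in the given mod 2 class can be non-orientable even when $\Sigma$ is orientable: attach to $\Sigma\times *$ a tube running once around the circle. Our proof covers this case with no extra work.

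Several ideas are borrowed. Almost minimizing hypersurfaces and the passage to a finite cover come from [G1, G2, AF]. The principle that only thick regions contribute appears in [G2]. Lemma 3 is Papasoglu's argument [P], in the Hausdorff measure form he suggests there (see also Nabutovsky [N]); we prove it in full. Mapping a nerve by straight simplices goes back to Gromov and Thurston [Gr, T]. Defining competitors by the loops they meet is familiar from Plateau's problem [HP, DGM].

## 2. Preliminaries

Write $B(p,t)$, $D(p,t)$ and $S(p,t)$ for the open ball, closed ball and sphere. Write $|A|_k$ for the unnormalized Hausdorff measure, defined using sums $\sum_j(\operatorname{diam}A_j)^k$. Thus $|\cdot|_0$ counts points, and $|\cdot|_k$ is $2^k/\omega_k$ times the usual $k$-volume, where $\omega_k$ is the volume of the Euclidean unit $k$-ball.

Besides basic algebraic topology and convexity, we use three classical facts.

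**(F1) Coarea inequality** [F, 2.10.25]. For a subset $A$ of a metric space and an integer $k\ge1$, we have $\int^*|A\cap S(p,t)|_{k-1}\,dt\le|A|_k$. (The reason is that a set of diameter $d$ meets $S(p,t)$ only for $t$ in an interval of length $d$.) In particular, if $s\ge1$ and $|A\cap B(p,s)|_k<b$, then $|A\cap S(p,t)|_{k-1}<b$ for some $t\in(s-1,s)$.

**(F2) Residual finiteness** [M]. Every finite subset of $\Gamma\setminus\{1\}$ is disjoint from some finite-index normal subgroup of $\Gamma$.

**(F3) Simplices have bounded volume** [T, Chapter 6]. Every geodesic simplex in $\mathbb H^n$, $n\ge2$, has volume at most a constant $v_n$.

Let $\overline M=\mathbb H^n\times S^1$ with the lifted metric, so that $M=\overline M/\Gamma$. For $A\subset M$, the symbol $\overline A$ denotes the preimage of $A$ in $\overline M$. The projections $M\to\Sigma$ and $\overline M\to\mathbb H^n$ are both called $\pi$.

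We may assume $\operatorname{Area}Z<\infty$. We make two normalizations.

First, multiply all lengths in $M$ by $R=14n$. With $V=(2R)^{n+1}V_0/\omega_{n+1}$, the hypothesis becomes
$$|B(\tilde p,R)|_{n+1}\le V\quad\text{for all }\tilde p\in\widetilde M.\tag{1}$$

Second, we may assume that
$$d(x,\gamma x)>2R\quad\text{for all }x\in\overline M\text{ and }\gamma\in\Gamma\setminus\{1\}.\tag{2}$$
Indeed, only finitely many $\gamma\neq1$ violate this inequality at some point of a fixed compact fundamental domain. By (F2), some finite-index normal subgroup $\Gamma'$ contains none of them, and by normality $\Gamma'$ satisfies (2). Replace $\Sigma$ by $\mathbb H^n/\Gamma'$ and $Z$ by its preimage. The preimage is a wall, since odd loops project to odd loops. Condition (1) is unchanged, and both sides of the Theorem are multiplied by the index.

## 3. Three lemmas

**Lemma 1.** *If $Y$ is a wall and $f\colon M\to\Sigma$ is homotopic to $\pi$, then $f(Y)=\Sigma$.*

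*Proof.* Use $\mathbb Z_2$ coefficients. Let $\alpha\in H^1(M)$ be the pullback of the generator of $H^1(S^1)$, and let $\beta$ generate $H^n(\Sigma)$. By the Künneth formula, $\alpha\smile f^*\beta=\alpha\smile\pi^*\beta\ne0$.

Suppose $y\notin f(Y)$. Then the open sets $M\setminus Y$ and $f^{-1}(\Sigma\setminus\{y\})$ cover $M$. The class $\alpha$ vanishes on the first, which contains no odd loop. The class $f^*\beta$ vanishes on the second, since $H^n(\Sigma\setminus\{y\})=0$. Hence their cup product is zero, a contradiction. ∎

**Lemma 2.** *There is a wall $Y$ with $|Y|_n\le|Z|_n$ and $|Y\cap D(p,R-1)|_n\le2V$ for all $p\in M$.*

*Proof.* Choose a wall $Y$ with $|Y|_n\le|Z|_n$ whose measure is within $V/2$ of the infimum over all walls. Let $\tilde p\in\widetilde M$ be a lift of $p$. By (1) and (F1), there is $t\in(R-1,R)$ with $|S(\tilde p,t)|_n<3V/2$. Let $S\subset M$ be the image of this sphere, so $|S|_n<3V/2$. Let $B=B(p,t)$, which is the image of $B(\tilde p,t)$.

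We claim that the compact set $Y'=(Y\setminus B)\cup S$ is a wall. An odd loop that misses $B$ meets $Y\setminus B$. If an odd loop meets $B$, traverse it repeatedly and lift it to a path starting in $B(\tilde p,t)$. In $\widetilde M=\mathbb H^n\times\mathbb R$ the second coordinate of this path is unbounded. So the path crosses $S(\tilde p,t)$, and the loop meets $S$.

Therefore $|Y|_n\le|Y'|_n+V/2$. Subtracting $|Y\setminus B|_n$ gives $|Y\cap B|_n\le|S|_n+V/2\le2V$. ∎

A family of sets has *multiplicity at most $k$* if no point lies in more than $k$ of them.

**Lemma 3** (after Papasoglu). *Let $k\ge0$ be an integer and let $a<1$. Let $X\subset M$ be compact, with $|X\cap D(p,k)|_k\le a$ for all $p\in X$. Then $X$ is covered by a finite family of open subsets of $M$ that has multiplicity at most $k$ and whose members have diameter at most $2k$.*

*Proof.* We use induction on $k$. If $k=0$, the hypothesis forces $X$ to be empty.

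Let $k\ge1$, and fix $\delta>0$ with $a+2\delta<1$. For each $p\in X$, use (F1) to choose a radius in $(k-1,k)$ whose open ball $B_p$ and sphere $S_p$ satisfy $|X\cap S_p|_{k-1}<a+\delta$. Put $D_p=B_p\cup S_p$.

Call a compact set $C\subset X$ a *cut* if $X\setminus C$ is covered by finitely many pairwise disjoint open subsets of $M$ of diameter at most $2k$. Call these sets its *pieces*. Cuts with $|C|_{k-1}<\infty$ exist: if $B_{p_1},\dots,B_{p_m}$ cover $X$, then $X\cap\bigcup_iS_{p_i}$ is a cut with pieces $B_{p_i}\setminus\bigcup_{j<i}D_{p_j}$.

Choose a cut $C$ with $|C|_{k-1}$ within $\delta$ of the infimum. For $p\in X$, the set $(C\setminus B_p)\cup(X\cap S_p)$ is again a cut: remove $D_p$ from each old piece and add $B_p$ as a new piece. Hence
$$|C\cap D(p,k-1)|_{k-1}\le|C\cap B_p|_{k-1}\le|X\cap S_p|_{k-1}+\delta\le a+2\delta .$$
By induction, $C$ has a finite open cover of multiplicity at most $k-1$ by sets of diameter at most $2k-2$. Adding the pieces of $C$ gives the required cover of $X$. ∎

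## 4. Proof of the Theorem

Let $Y$ be the wall given by Lemma 2.

**Step 1: a net in the thick part.** Call $p\in Y$ *thick* if $|Y\cap D(p,n)|_n>1/2$. Let $P$ be a maximal set of thick points with pairwise distances greater than $2n$. The balls $D(p,n)$, $p\in P$, are disjoint, so
$$\#P\le2|Y|_n\le2|Z|_n.\tag{3}$$
For fixed $p\in P$, those of these balls whose centres lie in $D(p,12n)$ are contained in $D(p,13n)\subset D(p,R-1)$. By Lemma 2 there are at most $4V$ of them. By (2), balls of radius $12n$ in $\overline M$ project injectively to $M$. Hence
$$\#\big(\overline P\cap D(q,12n)\big)\le4V\quad\text{for all }q\in\overline P.\tag{4}$$

**Step 2: a cover of $Y$.** By maximality of $P$, the compact set
$$X=Y\setminus\bigcup_{p\in P}B(p,3n)$$
contains no thick point. Lemma 3, with $k=n$ and $a=1/2$, covers $X$ with multiplicity at most $n$ by finitely many nonempty open sets of diameter at most $2n$. Together with the balls $B(p,3n)$, $p\in P$, these sets form a finite cover $\mathcal U$ of $Y$.

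Each $U\in\mathcal U$ lies in an open ball of radius $3n$. So by (2), its preimage $\overline U$ is a disjoint union of open copies of $U$, each of diameter at most $6n$, freely permuted by $\Gamma$. Let $\mathcal W$ be the family of all these copies. It is countable and locally finite, and it covers $\overline Y$. Since $X$ misses the balls $B(p,3n)$, each point of $\overline X$ lies in at most $n$ members of $\mathcal W$.

**Step 3: a map to $\Sigma$.** Assign to each $W\in\mathcal W$ a vertex $v(W)\in\mathbb H^n$ as follows.

> If $W$ meets $B(q,3n)$ for some $q\in\overline P$, let $v(W)=\pi(q)$ for one such $q$. Otherwise let $v(W)$ be any point.

Make the choice for one $W$ in each $\Gamma$-orbit and put $v(\gamma W)=\gamma v(W)$. The rule then holds for every $W$.

Use the hyperboloid model $\mathbb H^n\subset\mathbb R^{n,1}$, in which $\Gamma$ acts linearly. A finite combination $w$ of points of $\mathbb H^n$ with positive coefficients has a unique positive multiple $[w]$ in $\mathbb H^n$, and $[w]$ lies in the hyperbolic convex hull of those points. Define $F\colon\overline M\to\mathbb H^n$ by
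$$F(x)=\Big[\,d(x,\overline Y)\,\pi(x)+\sum_{W\in\mathcal W}d(x,\overline M\setminus W)\,v(W)\Big].$$
The sum is locally finite, and at each point some coefficient is positive. So $F$ is continuous and $\Gamma$-equivariant, and so is the homotopy $[(1-s)\pi+sF]$, $0\le s\le1$. Thus $F$ descends to a map $f\colon M\to\Sigma$ homotopic to $\pi$. By Lemma 1,
$$\Sigma=f(Y)=f(X)\cup\bigcup_{p\in P}f\big(Y\cap B(p,3n)\big).\tag{5}$$

**Step 4: volumes.** For $x\in\overline Y$, the point $F(x)$ lies in the convex hull of the vertices $v(W)$ with $x\in W$.

If $x\in\overline X$, there are at most $n$ such vertices. So $F(\overline X)$ lies in countably many geodesic simplices of dimension at most $n-1$, and $f(X)$ has volume zero.

Now let $p\in P$, let $q\in\overline P$ be a lift of $p$, and let $x\in\overline Y\cap B(q,3n)$. Every $W$ containing $x$ meets $B(q,3n)$. So $v(W)=\pi(q')$ for some $q'\in\overline P$ such that $W$ meets $B(q',3n)$. Then
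$$d(q,q')\le3n+6n+3n=12n.$$
By (4), the set $F(\overline Y\cap B(q,3n))$ lies in the convex hull of at most $4V$ points. By Carathéodory's theorem in the Klein model, this hull is a union of at most $(4V)^{n+1}$ geodesic simplices. Since $\overline Y\cap B(q,3n)$ projects onto $Y\cap B(p,3n)$, fact (F3) gives
$$\operatorname{Vol}f\big(Y\cap B(p,3n)\big)\le v_n(4V)^{n+1}.$$

Combining this with (5) and (3), we obtain
$$\operatorname{Vol}(\Sigma,\mathrm{hyp})\le2v_n(4V)^{n+1}\,|Z|_n .$$
Finally, $V=(28n)^{n+1}V_0/\omega_{n+1}$ and $|Z|_n=(28n)^n\operatorname{Area}(Z)/\omega_n$, where the area is taken in the original metric. This proves the Theorem. ∎

## 5. Remarks

1. **Guth's volume theorem follows.** Suppose $h$ is a metric on $\Sigma$ whose universal cover has unit balls of volume at most $V_0$. The product metric on $\Sigma\times S^1$ satisfies our hypothesis with $2V_0$ in place of $V_0$. Taking $Z=\Sigma\times *$ gives $\operatorname{Vol}(\Sigma,h)\ge c(n,V_0)\operatorname{Vol}(\Sigma,\mathrm{hyp})$, which yields [G2, Theorem 2].

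2. **Dependence on $V_0$.** The area theorem does not specify this dependence, and we have not optimized it. Benjamini and Eldan [BE, Theorem 1.1] proved that the convex hull of $N$ points in $\mathbb H^n$ has volume at most a dimensional constant times $N$. Using this in Step 4 in place of Carathéodory's theorem gives $\operatorname{Vol}(\Sigma,\mathrm{hyp})\le C_n'V_0\operatorname{Area}Z$. This matches the linear dependence in [A2]. We do not recover the logarithmic dependence of [Z].

## References

[A1] H. Alpert, *Macroscopic stability and simplicial norms of hypersurfaces*, Comm. Anal. Geom. 30 (2022). arXiv:1712.04545.

[A2] H. Alpert, *Simplicial volume and 0-strata of separating filtrations*. arXiv:2211.06362.

[AF] H. Alpert and K. Funano, *Macroscopic scalar curvature and areas of cycles*, Geom. Funct. Anal. 27 (2017). arXiv:1705.02923.

[BE] I. Benjamini and R. Eldan, *Convex hulls in the hyperbolic space*, Geom. Dedicata 160 (2012). arXiv:1105.6017.

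[DGM] C. De Lellis, F. Ghiraldin and F. Maggi, *A direct approach to Plateau's problem*, J. Eur. Math. Soc. 19 (2017).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.

[G1] L. Guth, *Systolic inequalities and minimal hypersurfaces*, Geom. Funct. Anal. 19 (2010).

[G2] L. Guth, *Volumes of balls in large Riemannian manifolds*, Ann. of Math. 173 (2011), 51–76.

[HP] J. Harrison and H. Pugh, *Existence and soap film regularity of solutions to Plateau's problem*, Adv. Calc. Var. 9 (2016).

[M] A. I. Malcev, *On isomorphic matrix representations of infinite groups*, Mat. Sbornik 8 (1940).

[N] A. Nabutovsky, *Linear bounds for constants in Gromov's systolic inequality and related results*, Geom. Topol. 26 (2022), 3123–3142.

[P] P. Papasoglu, *Uryson width and volume*, Geom. Funct. Anal. 30 (2020), 574–587.

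[T] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–1980.

[Z] H. Zhang, *Uniform comparison of hyperbolic ball volumes on the universal cover*, 2026. arXiv:2607.10424.
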